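\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CalA}{{\mathcal A}}
\newcommand{\CalC}{{\mathcal C}}
\newcommand{\CalE}{{\mathcal E}}
\newcommand{\CalG}{{\mathcal G}}
\newcommand{\CalP}{{\mathcal P}}
\newcommand{\CalT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Subshifts of Positive Entropy]{Absolutely Continuous Density of States Over Subshifts of Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Verblunsky coefficients obtained from a subshift by a locally constant sampling function. We show that for every ergodic measure of positive entropy, most small sampling functions give a purely absolutely continuous density of states measure. Thus every minimal subshift of positive entropy is conjugate to a counterexample to Simon's Subshift Conjecture. The weaker assertion that the density of states measure is singular fails as well, even under strict ergodicity. A similar result holds for Schr\"odinger operators. The proof recovers a long stretch of the underlying sequence from the gradient of a single eigenvalue with respect to the sampling function.
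\end{abstract}

\maketitle

\section{Introduction}

Let $\CalA$ be a finite set, let $T$ be the shift on $\CalA^\Z$, and let $\Omega \subset \CalA^\Z$ be a subshift. A locally constant function $f : \Omega \to \D$ defines Verblunsky coefficients $\alpha_n(\omega) = f(T^n\omega)$, $n \in \Z$, and hence extended CMV matrices $\CalE_\omega$ on $\ell^2(\Z)$. Write $m_\omega$ for the spectral measure of $\CalE_\omega$ and $\delta_0$. The density of states measure associated with an ergodic measure $\mu$ on $\Omega$ is
$$
k = \int m_\omega \, d\mu(\omega).
$$
If $\Omega$ is minimal, all $\CalE_\omega$ have the same spectrum $\Sigma$. This set carries $k$, and it is the essential support of the measures on $\partial\D$ with Verblunsky coefficients $(\alpha_n(\omega))_{n \ge 0}$. Our reference for these notions is \cite{S1,S2}, where the following is Conjecture~12.8.2.

\medskip

\noindent\textbf{Simon's Subshift Conjecture.} For a minimal aperiodic subshift over a finite alphabet $\CalA \subset \D$, sampled by $f(\omega) = \omega(0)$, the set $\Sigma$ is a Lebesgue null set.

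\medskip

Damanik and Lenz \cite{DL2} proved this for subshifts satisfying Boshernitzan's condition, and in fact for all locally constant $f$ that give aperiodic coefficients. For Schr\"odinger operators see \cite{DL1}, and \cite{CDFG,LQ} for further classes of examples. Avila, Damanik, and Zhang \cite{ADZ} then disproved the conjecture by constructing a special minimal subshift. They proposed a weak version, namely that $k$ is singular, and proved it in the Schr\"odinger setting under assumptions of almost sure polynomial complexity and polynomial transitivity.

This leaves two questions. For which subshifts does the theorem of Damanik and Lenz hold? And does the weak version hold for all minimal aperiodic subshifts, or at least for the strictly ergodic ones? We show that positive entropy rules out both statements, with no further assumption on the subshift, and that it does so for most small sampling functions.

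To make ``most'' precise, let $\CalP = \CalP_{N,\lambda}$ be the set of maps
$$
t : \CalA^N \to \{ z \in \C : |z| < \lambda \}.
$$
This is a product of discs, and we equip it with normalized Lebesgue measure. Put
$$
W_n = W_n(\omega) = \omega(n-N+1) \cdots \omega(n), \qquad f_t(\omega) = t(W_0(\omega)),
$$
so that $\alpha_n = t(W_n)$. Up to composition with a power of $T$, every locally constant function of modulus less than $\lambda$ has this form for all large $N$. We write $k_t$ for the density of states measure of $f_t$.

\begin{theorem}\label{main}
There is an absolute constant $c_0 > 0$ with the following property. Suppose $\mu$ is an ergodic measure on $\Omega$ with entropy $h > 0$, and $0 < \lambda \le c_0 \min\{h,1\}$. Then there are open sets $U_N \subset \CalP_{N,\lambda}$, whose measure tends to one as $N \to \infty$, such that $k_t$ is purely absolutely continuous for almost every $t \in U_N$.
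\end{theorem}

\begin{coro}\label{cor}
Suppose $(\Omega,T)$ is minimal and has positive topological entropy.

{\rm (a)} $(\Omega,T)$ is conjugate to a subshift over a finite subset of $\D$ for which $\Sigma$ has positive Lebesgue measure and some ergodic measure has a purely absolutely continuous density of states measure.

{\rm (b)} If $(\Omega,T)$ is strictly ergodic, there is a locally constant $f$ whose Szeg\H{o} cocycle is non-uniform for a set of $z \in \partial\D$ of positive Lebesgue measure.
\end{coro}

Thus both main conclusions of \cite{DL2}, zero-measure spectrum and uniformity of all locally constant cocycles, force the entropy to vanish.

For Schr\"odinger operators $[H_\omega\psi](n) = \psi(n+1) + \psi(n-1) + t(W_n)\psi(n)$, we let $\CalP$ be the cube of maps $t : \CalA^N \to (-\lambda,\lambda)$.

\begin{theorem}\label{schr}
Suppose $\mu$ is ergodic with entropy $h>0$, and $J \subset (-2,2) \setminus \{0\}$ is a non-degenerate compact interval. If $\lambda > 0$ is sufficiently small, depending on $h$ and $J$, there are open sets $U_N \subset \CalP_{N,\lambda}$, whose measure tends to one, such that for almost every $t \in U_N$ the restriction of $k_t$ to $J$ is non-zero and absolutely continuous.
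\end{theorem}

We do not claim that the range of $\lambda$ is optimal. For independent two-valued potentials, Bourgain \cite{B} obtained a smooth density of states inside the free spectrum at certain small algebraic couplings, using a spectral gap. Here no independence, mixing, or large deviation property of $\mu$ is available. We are not aware of an earlier example of a minimal aperiodic subshift whose density of states measure has an absolutely continuous component.

The idea of the proof is as follows. The gradient of an eigenvalue with respect to $t$ records how much of the eigenvector sits on each word of length $N$. We show that an approximate value of this gradient reveals many letters of $\omega$. Positive entropy therefore prevents the gradient from concentrating, and a small random change of $t$ then smooths out the distribution of the eigenvalue.

Averaging Fourier transforms over a parameter is a classical device of Kaufman \cite{K}, developed further in \cite{So,PS}. Another recent use of frequency decompositions to prove absolute continuity is \cite{ARW}. Randomly chosen sampling functions appear in the work of Chulaevsky \cite{Ch}, with infinitely many parameters. The averaging over boundary conditions used below goes back to Carmona \cite{Ca}.

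The letters $c,C$ denote positive absolute constants. Constants implied by $O(\cdot)$ may depend on $\mu$, $\lambda$, $N$, and other objects that have been fixed, but not on the scale parameters $L$ and $\eps$. We assume $\lambda \le 1/10$ throughout.

\section{Eigenvalues of Finite CMV Matrices}

Fix $z = e^{iE}$ and consider solutions of the Szeg\H{o} recursion
$$
\begin{pmatrix} \varphi_{n+1} \\ \varphi_{n+1}^* \end{pmatrix} = (1-|\alpha_n|^2)^{-1/2} \begin{pmatrix} z & -\bar\alpha_n \\ -\alpha_n z & 1 \end{pmatrix} \begin{pmatrix} \varphi_n \\ \varphi_n^* \end{pmatrix}
$$
with $|\varphi_n| = |\varphi_n^*|$. We call $\varphi_n/\varphi_n^* = e^{i\theta_n}$ the direction and $u_n = |\varphi_n|^2$ the amplitude. A calculation gives
\begin{gather}
\theta_{n+1} = E + \theta_n - 2 \arg \big( 1 - \alpha_n e^{i(E+\theta_n)} \big), \qquad \frac{\partial\theta_{n+1}}{\partial\theta_n} = \frac{u_n}{u_{n+1}}, \label{phase} \\
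\frac{u_{n+1}}{u_n} = \frac{|1 - \alpha_n e^{i(E+\theta_n)}|^2}{1-|\alpha_n|^2}, \qquad \frac{u_n}{u_{n+1}} = \frac{|1 + \alpha_n e^{i\theta_{n+1}}|^2}{1-|\alpha_n|^2}. \label{amp}
\end{gather}
In particular, $|\log (u_{n+1}/u_n)| \le 3\lambda$.

If $g$ is a product of Szeg\H{o} matrices, or the inverse of one, let $G(g,b)$ be the factor by which $g$ multiplies the amplitude of a vector with direction $b$. Up to a unimodular scalar and a fixed unitary conjugation, $g$ lies in $\mathrm{SL}(2,\R)$, and directions correspond to lines in $\R^2$; see \cite[Section~10.4]{S2}. Hence
\begin{equation}\label{norm}
\|g\|^{-2} \le G(g,b) \le \|g\|^2 \le G(g,1) + G(g,-1).
\end{equation}

Let $L$ be even and $\beta = (\beta_-,\beta_+) \in (\R/2\pi\Z)^2$. If $\alpha_{-L-1}$ is replaced by $-e^{-i\beta_-}$ and $\alpha_L$ by $e^{i\beta_+}$, then $\CalE_\omega$ splits off a finite CMV matrix $\CalC$ on $\ell^2([-L,L])$. The \emph{left solution} is the solution with $\theta_{-L} = \beta_-$ and $u_{-L} = 1$. In terms of it, put
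$$
Z = \sum_{n=-L}^L u_n, \qquad w_n = u_n/Z.
$$
The eigenvalues of $\CalC$ are simple. They are the $e^{iE}$ with
\begin{equation}\label{ev}
E + \theta_L + \beta_+ \in 2\pi\Z,
\end{equation}
and the normalized eigenvector satisfies $|\psi(n)|^2 = w_n$; see \cite[Sections~4.1 and~4.2]{S1}. As $\CalP$ is convex, we can write the eigenvalues as $e^{iE_j(t)}$, $1 \le j \le 2L+1$, with $E_j$ real-analytic on $\CalP$.

We regard gradients in $t$ as vectors in $\C^{\CalA^N}$, with standard basis $(e_W)$ and the usual norms $\|\cdot\|_1$, $\|\cdot\|_\infty$. Integrals over $E$ and $\beta$ are taken with respect to normalized Lebesgue measure.

\begin{lemma}\label{L21}
{\rm (a)} We have $\nabla E_j = \xi(E_j)$, where
$$
\xi(E) = - \sum_{n=-L}^{L-1} w_{n+1} v_n e_{W_n}
$$
and $v_n \in \C$ is determined by $E,\theta_n,\alpha_n$ and obeys $1 \le |v_n| \le 3$.

{\rm (b)} For every non-negative Borel function $F$ on $\R/2\pi\Z$,
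$$
\int \sum_j w_L(E_j) F(E_j) \, d\beta_+ = \int F(E) \, dE.
$$
The same holds with $w_{-L}$ and $\beta_-$ in place of $w_L$ and $\beta_+$.

{\rm (c)} Uniformly in $\omega$, $\beta$, and $j$,
$$
\int_\CalP \Big( \big|\nabla [w_0(E_j(t),t)]\big| + \big|\nabla^2 E_j(t)\big| \Big) \, dt = O(L^2).
$$
\end{lemma}

\begin{proof}
By \eqref{phase}, the derivatives of the left side of \eqref{ev} with respect to $E$, $\beta_+$, and $\beta_-$ are $Z/u_L$, $1$, and $u_{-L}/u_L$. Its gradient in $\alpha_n$ is $v_n u_{n+1}/u_L$, where $v_n$ is the gradient of $-2\arg(1-\alpha e^{i(E+\theta_n)})$ at $\alpha = \alpha_n$. This gives (a). It also shows that $\partial E_j/\partial\beta_\pm = -w_{\pm L}$. As $\beta_\pm$ goes around the circle, each $E$ solves \eqref{ev} exactly once, and (b) follows.

For (c), restrict to a segment in $\CalP$ parallel to a real coordinate axis, with coordinate $s$. Let $F(s)$ be either $w_0(E_j)$ or a real component of $\nabla E_j$. Then $|F| \le 3$. The characteristic polynomial $P(z,s)$ of $\CalC$ is a polynomial in both variables of degree $O(L)$. Moreover, $F = Q_1/Q_2$ at $(e^{iE_j},s)$, where $Q_1,Q_2$ are polynomials of degree $O(L)$ and $Q_2$ does not vanish there. For $\nabla E_j$ this follows by implicit differentiation. For $w_0$ it follows by clearing the powers of $z$ and the factors $1-|\alpha_n|^2$ in $u_0/Z$.

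Suppose $F$ is not constant. Since $\partial_z P \ne 0$ at an eigenvalue, each solution of $F(s) = a$ gives an isolated point of $\{P = 0,\ Q_1 = aQ_2\} \subset \C^2$. By B\'ezout's theorem, $F$ takes each value $O(L^2)$ times, so its variation is $O(L^2)$. Now apply Fubini's theorem.
\end{proof}

\section{Growth of Szeg\H{o} Cocycles for Most Sampling Functions}

Put $h_0 = \min\{h,1\}$ and assume $\lambda \le c_0h_0$. The constant $c_0$ will be decreased finitely many times. Let
$$
\eta = \frac{\lambda^3}{10 + \log |\CalA|}, \qquad m = \lfloor N/2 \rfloor, \qquad p = \lceil 2h_0/\lambda^2 \rceil, \qquad \ell = pm.
$$
For large $N$ we have $h_0N/2 \le \lambda^2\ell \le 2h_0N$ and $2N \le \ell/100$.

The function $I(\omega) = -\log \mu\big(\omega(0) \mid \omega(j),\, j<0\big)$ has integral $h$. Writing $\omega[a,b) = \omega(a)\cdots\omega(b-1)$, we have
\begin{equation}\label{cond}
\mu\big(\omega[a,b) \mid \omega(j),\, j<a\big) = \exp \Big( - \sum_{a \le n < b} I(T^n\omega) \Big).
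\end{equation}
Let $\CalT$ be the set of words of length $m$ whose cylinders have measure between $e^{-(h+\eta)m}$ and $e^{-(h-\eta)m}$. By the Shannon--McMillan theorem, their total measure tends to one. So for large $N$,
\begin{equation}\label{sizeT}
e^{hN/3} \le |\CalT| \le e^{(h+\eta)m}.
\end{equation}

A \emph{block} is a word of length $\ell$. We cut it into $p$ \emph{pieces} of length $m$. Every subword of length $N$ contains a whole piece. A block is \emph{clean} if all its pieces lie in $\CalT$ and its subwords of length $N$ at different positions are distinct.

We also fix a large integer $R$, depending on $\lambda$ and $\mu$ but not on $N$. A position $n$ is \emph{plain} for $\omega$ if
$$
\mu\big(\omega[n,n+R) \mid \omega(j),\, j<n\big) \le e^{-hR/2}
$$
and the words $W_j$, $n \le j < n+2R$, are distinct.

\begin{lemma}\label{L31}
If $R$ is large and then $N$ is large, each of the events ``$\omega[0,\ell)$ is not clean'' and ``$0$ is not plain'' has measure less than $\eta/4$.
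\end{lemma}

\begin{proof}
By \eqref{cond} and the ergodic theorem, only the repetitions need discussion. It suffices to treat a block, since $N+2R \le \ell$ for large $N$. If two subwords of length $N$ of $\omega[0,\ell)$ agree, then some piece agrees with the word $j$ places to its left, for some $1 \le j \le \ell$. Given all letters preceding that piece, this leaves at most $\ell$ possibilities for it. With probability tending to one, the conditional probability of each of the $p$ pieces is at most $e^{-hm/2}$. So a repetition has probability at most $o(1) + p\ell e^{-hm/2}$ as $N \to \infty$.
\end{proof}

The coefficients $\alpha_{-L},\ldots,\alpha_{L-1}$ depend on the letters in $\Lambda = (-L-N,L)$. For $L_0 \ge 1$, let $\CalG = \CalG(L_0)$ be the set of $\omega$ such that for all $L \ge L_0$:
\begin{itemize}
\item[(T1)] $\sum_{n \in \Lambda} I(T^n\omega) \ge (h-\eta)|\Lambda|$;
\item[(T2)] at most $\eta L$ of the intervals of length $\ell$ in $\Lambda$ carry a block that is not clean;
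\item[(T3)] at most $\eta L$ of the positions in $[0,L)$ are not plain.
\end{itemize}
By the ergodic theorem, these sets increase to a set of full measure as $L_0 \to \infty$. They do not depend on $t$.

We now select the sampling functions. For a clean block $B$, let $g_B = g_B(E,t)$ be the product of the $\ell-N+1$ Szeg\H{o} matrices whose coefficients are the values of $t$ on the successive subwords of $B$ of length $N$. When $t$ is random, these coefficients are independent and uniform on $\{|\alpha| < \lambda\}$. Let $\gamma \in [\lambda^2/2,\lambda^2]$ be the mean of $-\log(1-|\alpha|^2)$.

By \eqref{amp} and the mean value property, each step of such a product adds to $\log G$ a term of conditional mean $\gamma$ and modulus at most $3\lambda$. The same is true for the inverse product. The Azuma--Hoeffding bounds therefore give, for a product $g$ of $n$ independent matrices and fixed $E,b$,
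\begin{equation}\label{iid}
\mathrm{Prob}\Big( \big|\log G(g^{\pm 1},b) - \gamma n\big| > \frac{\gamma n}{20} \Big) \le 2e^{-c\lambda^2 n}, \qquad \mathbb{E}\, G(g,b)^2 \le e^{C\lambda^2 n}.
\end{equation}

Let $\mathsf P$ be the uniform probability measure on blocks all of whose pieces lie in $\CalT$, with expectation $\mathsf E$. Let $V$ denote the first two pieces of $B$, and put
$$
\Phi_+(E,t) = \mathsf E \Big[ \max_b \mathsf P \big( B \text{ is clean and } G(g_B,b) \le e^{\gamma\ell/5} \,\big|\, V \big) \Big].
$$
Define $\Phi_-$ in the same way using $g_B^{-1}$ and the last two pieces. We let $b$ depend on $V$ because the direction in which a solution enters $g_B$ depends on the first $N-1$ letters of $B$.

\begin{lemma}\label{L32}
For suitable absolute constants $c_1,C_1 > 0$, the set $U_N$ of all $t \in \CalP$ such that, for every $E$,
\begin{equation}\label{good}
\mathsf E \big[ \chi_{\{B \text{ clean}\}} \|g_B\|^4 \big] < e^{C_1\lambda^2\ell} \quad \text{and} \quad \Phi_\pm(E,t) < e^{-c_1\lambda^2\ell}
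\end{equation}
is open, and its measure tends to one as $N \to \infty$.
\end{lemma}

\begin{proof}
The left sides in \eqref{good} are upper semicontinuous in $(E,t)$, so $U_N$ is open.

By \eqref{norm}, the first left side is at most $\mathsf E [\chi_{\{B \text{ clean}\}} (G(g_B,1) + G(g_B,-1))^2]$. This is a non-negative trigonometric polynomial in $E$ of degree at most $2\ell$, so its maximum is at most $4\ell+1$ times its mean. By \eqref{iid}, the average of that mean over $t$ is at most $4e^{C\lambda^2\ell}$. Markov's inequality gives the first bound.

We treat $\Phi_+$; the argument for $\Phi_-$ is symmetric. Let $\tilde\Phi$ be defined like $\Phi_+$, but with threshold $2e^{\gamma\ell/5}$. Fix $E$, and choose two blocks $B,B'$ with common $V$ and independent remaining pieces. By the Cauchy--Schwarz inequality, $\tilde\Phi^2$ is at most the probability that both blocks are clean and
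\begin{equation}\label{both}
G(g_B,b) \le 2e^{\gamma\ell/5} \quad \text{and} \quad G(g_{B'},b) \le 2e^{\gamma\ell/5} \quad \text{for some } b.
\end{equation}
Except with probability $p\ell/|\CalT|$, none of the last $p-2$ pieces of $B'$ is a subword of $B$. Fix a clean pair with this property, and write $g_{B'} = g'M$, where $M$ is the product of the first $2m$ factors. For random $t$, the coefficients of $g'$ are independent of those of $g_B$ and $M$.

Let $b_0$ be the most contracted direction of $g_B$. By \eqref{iid} and \eqref{norm}, outside a set of $t$ of measure $Ce^{-c\lambda^2\ell}$,
$$
\|g_B\|^2 \ge e^{0.9\gamma\ell}, \qquad \|g_{B'}\|^2 \le 2e^{1.1\gamma\ell}, \qquad G(g',Mb_0) \ge e^{0.9\gamma\ell}.
$$
For these $t$, \eqref{both} is impossible. Indeed, its first inequality would place $b$ within $Ce^{-0.35\gamma\ell}$ of $b_0$, and its second would then give $G(g_{B'},b_0) \le Ce^{0.4\gamma\ell}$. But $G(g_{B'},b_0) \ge e^{0.9\gamma\ell - 3\lambda N} \ge e^{0.8\gamma\ell}$. In view of \eqref{sizeT}, the average of $\tilde\Phi$ over $t$ is thus at most $e^{-c\lambda^2\ell}$.

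Changing one coordinate $t(W)$ changes $\tilde\Phi$ by at most $a_W = \mathsf P(W \text{ occurs in } B)$. We have $a_W \le \ell/|\CalT|$ and $\sum_W a_W \le \ell$. By McDiarmid's bounded differences inequality \cite{M}, $\tilde\Phi$ exceeds its average by more than $e^{-hN/10}$ on a set of measure at most
$$
\exp\big(-2e^{-hN/5}|\CalT|/\ell^2\big) \le \exp\big(-e^{hN/10}\big).
$$
Finally, there is a net of $e^{C\ell}$ values of $E$ such that every $\Phi_+(E,t)$ is bounded by $\tilde\Phi(E',t)$, where $E'$ is the nearest point of the net. Since $p$ does not depend on $N$, a union bound over the net completes the proof.
\end{proof}

From now on, $N$ is large and fixed, and so is $\CalG = \CalG(L_0)$.

\begin{prop}\label{growth}
There are absolute constants $C_2,C_3$ with the following property. For $\eps > 0$, let $L$ be the least even integer with $L \ge C_2\lambda^{-2}|\log\eps|$. If $\eps$ is small, then for all $t \in U_N$, $E$, and $\beta_-$, the left solution satisfies
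\begin{equation}\label{mom}
\mu\big( \CalG \cap \{ u_L < \eps^{-10}u_0 \} \big) \le \eps^{10}, \qquad \int_\CalG \Big( \frac{u_0}{u_L} \Big)^2 d\mu \le \eps^{-C_3}.
\end{equation}
The same bounds, with $u_{-L}$ in place of $u_L$, hold for the solution that satisfies the boundary condition at $L$.
\end{prop}

\begin{proof}
Let $b$ be any function of $V$. By \eqref{good}, \eqref{norm}, and H\"older's inequality, for $0 < s \le 1$,
$$
\mathsf E \big[ \chi_{\{B \text{ clean}\}} G(g_B,b)^{-s} \big] \le e^{-s\gamma\ell/5} + e^{(sC_1 - c_1)\lambda^2\ell/2}.
$$
We fix a small absolute $s$ for which the right side is at most $e^{-c\lambda^2\ell}$ when $N$ is large. With the exponent $2$ in place of $s$, the expectation is at most $e^{C_1\lambda^2\ell}$.

By (T2), for every $\omega \in \CalG$ one of the $\ell$ partitions of $\Z$ into intervals of length $\ell$ has at most $\eta L/\ell$ intervals in $\Lambda$ whose block is not clean. Fix the partition and the set of these exceptional intervals. There are at most $\ell\, 2^{3L/\ell}$ choices. Let $\mathsf Q$ be the product measure on $\CalA^\Lambda$ which is $\mathsf P$ on each of the other intervals contained in $\Lambda$, and uniform on each remaining letter.

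By \eqref{sizeT}, a word $x \in \CalA^\Lambda$ compatible with our choice satisfies
$$
\mathsf Q(x) \ge e^{-(h+\eta)|\Lambda|} |\CalA|^{-\eta L - 2\ell}.
$$
On the other hand, conditioning on the letters preceding $\Lambda$ and using (T1) and \eqref{cond}, we see that the set of $\omega \in \CalG$ that agree with $x$ on $\Lambda$ has measure at most $e^{-(h-\eta)|\Lambda|}$. So we may replace $\mu$ by $\mathsf Q$ at a total cost, including the number of choices, of a factor $e^{2\lambda^3L}$.

At least $L/(2\ell)$ of the clean intervals lie in $[0,L)$. Their matrices $g_B$ account for all but $\eta L + 2\ell + NL/\ell \le C\lambda^2L/h_0$ of the steps from $0$ to $L$. The other steps change $\log(u_L/u_0)$ by at most $C\lambda^3L/h_0$. The direction entering $g_B$ depends only on the letters preceding $B$ and on $V$. We can therefore integrate out the blocks one at a time, from right to left. For small $c_0$ and large $L$, we obtain
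$$
\int_\CalG (u_0/u_L)^s \, d\mu \le e^{-c\lambda^2L}, \qquad \int_\CalG (u_0/u_L)^2 \, d\mu \le e^{C\lambda^2L}.
$$
These bounds imply \eqref{mom}. The last assertion follows in the same way, using $\Phi_-$ and the blocks in $[-L,0)$.
\end{proof}

\begin{lemma}\label{L34}
With $L$ as in Proposition~\ref{growth}, for small $\eps$ and all $t \in U_N$,
$$
\int_\CalG \int \sum_j \sqrt{w_0(E_j)\, w_{\pm L}(E_j)} \; d\beta \, d\mu \le 3\eps^5.
$$
\end{lemma}

\begin{proof}
We take the upper sign, the other case being symmetric. Put $x = u_L/u_0$. Since $\sum_j w_0(E_j) = 1$, the terms with $x \le \eps^{10}$ contribute at most $\eps^5$. Write the other terms as $w_Lx^{-1/2}$. By Lemma~\ref{L21}(b), they contribute
$$
\iint \int_\CalG x^{-1/2} \chi_{\{x > \eps^{10}\}} \, d\mu \, dE \, d\beta_-.
$$
Splitting at $x = \eps^{-10}$ and using \eqref{mom}, we bound this by $\eps^{-5}\eps^{10} + \eps^5$.
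\end{proof}

\section{Recovering the Sequence From the Gradient of an Eigenvalue}

Let $L$ be related to $\eps$ as in Proposition~\ref{growth}, and put $\delta = \eps^{1/25}$. Call $E$ \emph{regular} (for $\omega$, $t$, $\beta_-$) if the left solution satisfies
$$
w_0 \ge \delta^{1/4} \quad \text{and} \quad w_L \le \delta.
$$
For $t \in U_N$, define a measure $\Gamma_t$ on $\C^{\CalA^N}$, of mass at most one, by
$$
\Gamma_t(S) = \int_\CalG \int \sum_{j :\, E_j \text{ regular}} w_0(E_j) \, \chi_S(\nabla E_j) \, d\beta \, d\mu.
$$
The following estimate is the core of the proof.

\begin{prop}\label{decode}
If $\eps$ is small, then for all $t \in U_N$ and all $\xi_0$,
$$
\Gamma_t\big( \{ \xi : \|\xi - \xi_0\|_\infty \le \delta \} \big) \le \eps^2.
$$
\end{prop}

\begin{proof}
For fixed $E$ and $\beta_-$, let $\mathcal S$ be the set of $\omega \in \CalG$ for which $E$ is regular and $\|\xi(E) - \xi_0\|_\infty \le \delta$. By Lemma~\ref{L21}(a),(b), the quantity to be estimated equals
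$$
\iint \int_{\mathcal S} \frac{u_0}{u_L} \, d\mu \, dE \, d\beta_-.
$$
We will show that
\begin{equation}\label{goal}
\mu(\mathcal S) \le \eps^{h/(6000\lambda) - 1}.
\end{equation}
For small $c_0$, the proposition then follows from \eqref{mom} and the Cauchy--Schwarz inequality.

\smallskip

\textit{Step 1: The solution drops sharply many times.} Let $\omega \in \mathcal S$, and put
$$
x_n = w_{n+1}, \qquad X_n = \sum_{i=n}^{L-1} x_i.
$$
Consecutive $x_n$ differ by a factor of at most $e^{3\lambda}$. Hence, $R$ being large,
\begin{equation}\label{speed}
X_n \le (1 + Re^{3\lambda R}) X_{n+R} \le e^{4\lambda R} X_{n+R} \qquad (n + R < L).
\end{equation}
Regularity gives $\delta^{1/4} = O(X_n)$ for $0 \le n \le 2R$, and $X_n = O(\delta)$ for $n \ge L-2R$.

By (T3), there is $n_0 \in [0,R)$ such that at most $\eta L/R$ of the points $n_i = n_0 + iR$ in $[0,L)$ are not plain. Consider the indices $i \ge 1$ with $X_{n_i} \ge \delta^{1/2}$. For these, $n_{i+1} < L$, and the numbers $\log (X_{n_i}/X_{n_{i+1}})$ add up to at least $\frac15 |\log\delta| = |\log\eps|/125$. Call such an index \emph{steep} if
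$$
X_{n_{i+1}} \le \frac{X_{n_i}}{100R}.
$$
We choose $R$ so large that $2C_2\lambda^{-2}R^{-1}\log(100R) \le 1/250$. Then the indices that are not steep contribute at most $(L/R)\log(100R) \le |\log\eps|/250$ to the sum. By \eqref{speed}, there are at least $|\log\eps|/(1000\lambda R)$ steep indices. As $\eta \le \lambda^3$, at least
\begin{equation}\label{count}
\frac{|\log\eps|}{2000\lambda R}
\end{equation}
of the steep indices $i$ have $n_{i-1}$ plain.

\smallskip

\textit{Step 2: Each such drop reveals $R$ letters.} Since $1 \le Z \le (2L+1)e^{6\lambda L}$, one of $O(L/\delta)$ powers $\tilde Z$ of $1+\delta$ satisfies $Z \le \tilde Z \le (1+\delta)Z$. Consider the vectors
$$
\rho_i = - \sum_{n \ge n_{i-1}} x_n v_n e_{W_n}, \qquad \tilde\rho_i = \xi_0 + \tilde Z^{-1} \sum_{n < n_{i-1}} u_{n+1} v_n e_{W_n},
$$
where $n$ ranges over $[-L,L)$. We have $\|\rho_i - \tilde\rho_i\|_\infty \le 4\delta$. Once $n_0$ and $\tilde Z$ are fixed, $\tilde\rho_i$ depends only on the letters $\omega(j)$ with $j < n_{i-1}$.

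Suppose $i$ is steep and $n_{i-1}$ is plain, and write $X = X_{n_i}$. There is $n^* \in [n_i,n_{i+1})$ with $x_{n^*} \ge X/(2R)$. The word $W_{n^*}$ differs from all other $W_n$ with $n_{i-1} \le n < n_{i+1}$. Therefore the coordinate of $\rho_i$ at $W_{n^*}$ has modulus at least
$$
\frac{X}{2R} - 3X_{n_{i+1}} \ge \frac{X}{3R}.
$$
Since $X \ge \delta^{1/2}$, we have $4\delta \le X/(12R)$ for small $\eps$. So the coordinate of $\tilde\rho_i$ at $W_{n^*}$ has modulus at least $X/(4R)$. Any coordinate of $\tilde\rho_i$ this large corresponds to a coordinate of $\rho_i$ of modulus at least $X/(6R)$, while $\|\rho_i\|_1 \le 3e^{4\lambda R}X$ by \eqref{speed}. Thus $W_{n^*}$ indexes one of the $18Re^{4\lambda R}$ largest coordinates of $\tilde\rho_i$, however ties are broken.

As $N \ge 2R$, the word $\omega[n_{i-1},n_i)$ occurs in $W_{n^*}$ at one of $R$ prescribed positions. It therefore belongs to a list of at most $18R^2e^{4\lambda R}$ words, and this list is determined by $\tilde\rho_i$.

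\smallskip

\textit{Step 3: Entropy.} Fix $n_0$ and $\tilde Z$. The lists just described are then defined for every $\omega \in \Omega$. Let $S_i$ be the event that $\omega[n_{i-1},n_i)$ lies in the $i$-th list and has conditional probability at most $e^{-hR/2}$ given the letters preceding it. This event is determined by the letters before $n_i$, and
$$
\mu\big( S_i \mid \omega(j),\, j < n_{i-1} \big) \le 18R^2 e^{4\lambda R - hR/2} \le e^{-hR/3}.
$$
By Steps 1 and 2, for every $\omega \in \mathcal S$ there is a choice of $n_0$ and $\tilde Z$ for which the number of events $S_i$ that occur is at least \eqref{count}. There are at most $2^{L/R} \le \eps^{-1/250}$ sets of indices. Hence
$$
\mu(\mathcal S) \le O(L/\delta) \, \eps^{-1/250} \exp\Big( - \frac{hR}{3} \cdot \frac{|\log\eps|}{2000\lambda R} \Big),
$$
which implies \eqref{goal}.
\end{proof}

\section{Proof of the Main Result}

Let $P_\eps$ be the Poisson kernel of $\D$ at radius $1-\eps$, and put $D_\eps = P_\eps - P_{2\eps}$. Then
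\begin{equation}\label{kernel}
\|D_\eps\|_1 \le 2, \qquad \|D_\eps'\|_1 \le C/\eps, \qquad |\hat D_\eps(n)| \le \min\{\eps|n|, e^{-\eps|n|}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k_t^\CalG = \int_\CalG m_\omega \, d\mu$. We claim that for every closed cube $K \subset U_N$,
\begin{equation}\label{besov}
\int_K \|k_t^\CalG * D_\eps\|_1 \, dt = O\big(|\log\eps|^3 \eps^{1/100}\big).
\end{equation}
Summing over $\eps = 2^{-j}$, we see from \eqref{besov} that $k_t^\CalG * P_{2^{-j}}$ converges in $L^1$ for almost every $t \in K$. For these $t$, the measure $k_t^\CalG$ is absolutely continuous. Countably many cubes cover $U_N$, and $k_t^\CalG$ increases to $k_t$ as $L_0 \to \infty$. So the theorem follows from the claim.

\smallskip

\textit{Step 1: Passing to a finite interval.} Extend an eigenvector $\psi_j$ of $\CalC$ by zero. The modification of $\CalE_\omega$ that produced $\CalC$ only affects entries within a bounded distance of $\pm L$. Hence
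$$
\|(\CalE_\omega - e^{iE_j})\psi_j\| \le C\big(\sqrt{w_L} + \sqrt{w_{-L}}\big).
$$
Expand $\delta_0$ in the $\psi_j$ and use $\|(\CalE_\omega^n - z^n)\psi\| \le |n| \, \|(\CalE_\omega - z)\psi\|$. It follows that the $n$-th Fourier coefficients of $m_\omega$ and of $\sum_j w_0(E_j)\delta_{E_j}$ differ by at most
$$
C|n| \sum_j \sqrt{w_0}\,\big(\sqrt{w_L} + \sqrt{w_{-L}}\big).
$$
By Lemma~\ref{L34} and \eqref{kernel}, the measure
$$
\nu_t = \int_\CalG \int \sum_j w_0(E_j)\, \delta_{E_j} \, d\beta \, d\mu
$$
satisfies $\|(k_t^\CalG - \nu_t) * D_\eps\|_1 = O(\eps^3)$ for $t \in U_N$.

\smallskip

\textit{Step 2: Linearizing in $t$.} Let $r = \eps^{0.52}$, and let $\zeta$ be a smooth probability density supported in the unit ball of $\C^{\CalA^N}$. Choose a closed cube $K' \subset U_N$ whose interior contains $K$. For small $\eps$,
$$
\int_K \|\nu_t * D_\eps\|_1 \, dt \le \int_{K'} \int \|\nu_{t+ry} * D_\eps\|_1 \, \zeta(y) \, dy \, dt.
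$$
In the definition of $\nu_{t+ry}$, replace each weight by its value at $t$, and replace $E_j(t+ry)$ by $E_j(t) + ry \cdot \nabla E_j(t)$, where the dot denotes the real inner product. By Taylor's formula, Lemma~\ref{L21}(c), and \eqref{kernel}, this changes the right side by
$$
O\big(L^3 (r + r^2/\eps)\big) = O(L^3\eps^{1/25}).
$$

Next we discard the terms for which $E_j(t)$ is not regular. Those with $w_0 < \delta^{1/4}$ have total mass at most $(2L+1)\eps^{1/100}$. If $w_L > \delta$, then $w_0 \le \delta^{-1/2}\sqrt{w_0w_L}$, so those terms have total mass $O(\eps^4)$ by Lemma~\ref{L34}. We are left with the measure
$$
\sigma_{t,y} = \int_\CalG \int \sum_{j :\, E_j(t) \text{ regular}} w_0(E_j(t),t) \, \delta_{E_j(t) + ry \cdot \nabla E_j(t)} \, d\beta \, d\mu.
$$

\smallskip

\textit{Step 3: Averaging over the displacement.} Expanding the square gives
$$
\int |\hat\sigma_{t,y}(n)|^2 \zeta(y) \, dy \le \iint \big|\hat\zeta\big(nr(\xi - \xi')\big)\big| \, d\Gamma_t(\xi) \, d\Gamma_t(\xi').
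$$
Let $|n| \ge \eps^{-0.6}$. By Proposition~\ref{decode}, the pairs with $\|\xi - \xi'\|_\infty \le \delta$ contribute at most $\eps^2$. For the other pairs, $\|nr(\xi-\xi')\|_\infty \ge \eps^{-0.04}$, and they contribute $O(\eps^2)$ because $\hat\zeta$ decays rapidly. For $|n| < \eps^{-0.6}$ we use $|\hat\sigma_{t,y}(n)| \le 1$. By Parseval's identity and \eqref{kernel},
$$
\int \|\sigma_{t,y} * D_\eps\|_2^2 \, \zeta(y) \, dy \le \sum_{|n| < \eps^{-0.6}} \eps^2n^2 + O(\eps^2) \sum_n e^{-2\eps|n|} = O(\eps^{1/5}).
$$
Thus the average of $\|\sigma_{t,y} * D_\eps\|_1$ is $O(\eps^{1/10})$. Since $L = O(|\log\eps|)$, the three steps together prove \eqref{besov}.
\end{proof}

\section{The Schr\"odinger Case}

\begin{proof}[Proof of Theorem~\ref{schr}]
Choose compact intervals $J_1,J_2 \subset (-2,2)\setminus\{0\}$ with $J$ in the interior of $J_1$ and $J_1$ in the interior of $J_2$. We follow the proof of Theorem~\ref{main} with $E \in J_2$, allowing the constants that were absolute to depend on $J_2$. The sets $\CalG$ and the combinatorial arguments are the same. The following five points replace those that used the CMV structure. We write $q_n = t(W_n)$ for the potential.

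\smallskip

(i) \textit{Amplitudes.} For a real solution $\varphi$ at energy $E = 2\cos\kappa$, put
$$
u_n = \varphi(n)^2 - E\varphi(n)\varphi(n-1) + \varphi(n-1)^2.
$$
This is the square of a norm in which the free transfer matrix is a rotation. We define $G$ and $\|g\|$ using this norm. In Pr\"ufer variables (see \cite{PF}), with $a_n = q_n/\sin\kappa$,
$$
\frac{u_{n+1}}{u_n} = 1 - a_n \sin 2\theta_n + a_n^2 \sin^2\theta_n, \qquad |\theta_{n+1} - \theta_n - \kappa| \le C\lambda.
$$
So $|\log(u_{n+1}/u_n)| \le C\lambda$. This replaces the bound $3\lambda$, and only changes numerical constants.

For independent $q_n$, uniform on $(-\lambda,\lambda)$, the conditional mean of $\log(u_{n+1}/u_n)$ differs by at most $C\lambda^3$ from
$$
\gamma(1 - 2\cos 2\theta_n + \cos 4\theta_n), \qquad \gamma = \frac{\lambda^2}{12\sin^2\kappa}.
$$
On $J_2$, the numbers $e^{2i\kappa}$ and $e^{4i\kappa}$ stay away from $1$. So the sums of the two cosines over $n$ steps are bounded by $C(1+\lambda n)$. Hence \eqref{iid} holds for small $\lambda$ and large $n$. The bound for inverse products follows by reflection.

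\smallskip

(ii) \textit{Growth.} In Lemma~\ref{L32}, bound $\|g_B\|^4$ by a constant times the fourth power of the Euclidean Hilbert--Schmidt norm. This is a polynomial in $E$ of degree at most $4\ell$. The maximum on $J_2$ of a non-negative polynomial of that degree is at most $C\ell^2$ times its integral over $J_2$, by Nikolskii's inequality. The rest of Lemma~\ref{L32} and the proof of Proposition~\ref{growth} are unchanged. That proof applies equally to the solution with $\varphi(0) = 0$, in both directions.

\smallskip

(iii) \textit{Finite matrices.} Let $\CalC$ be the restriction of $H_\omega$ to $[-L,L]$, with $\beta_\pm \in [0,1]$ added to the potential at $\pm L$. The left solution has $\varphi(-L) = 1$ and $\varphi(-L-1) = \beta_-$. Put $Z = \sum_{|n| \le L}\varphi(n)^2$ and $w_n = u_n/Z$. The eigenvalues are simple, and
$$
\nabla E_j = \sum_{|n| \le L} \psi_j(n)^2 e_{W_n}, \qquad \frac{\partial E_j}{\partial\beta_\pm} = \psi_j(\pm L)^2.
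$$
The weight of $E_j$ in the spectral measure is $\psi_j(0)^2$. The B\'ezout argument for Lemma~\ref{L21}(c) applies to this weight and to $\nabla E_j$. For $E_j \in J_2$, we have $\psi_j(0)^2 \le Cw_0$ and $\sum_j w_0(E_j) \le C$, and $\psi_j(L)^2$ is comparable to $w_L$. So Lemma~\ref{L21}(b) holds as an upper bound on $J_2$, up to a constant. The same is then true of Lemma~\ref{L34} with the upper sign.

Call $E$ regular if $E \in J_2$, $\varphi(0)^2/Z \ge \delta^{1/4}$, and $w_L \le \delta$. In Proposition~\ref{decode}, take $x_n = \varphi(n)^2/Z$ and $X_n = \sum_{i=n}^L x_i$, with $v_n = -1$ and with $\varphi(n)^2$ in place of $u_{n+1}$. (We enlarge $\Lambda$ by the site $L$.) The sum $x_n + x_{n+1}$ is comparable to $w_{n+1}$. Hence \eqref{speed} holds with $e^{C\lambda R}$, and so do the two bounds stated after it. These are the only properties of the sizes of the $x_n$ that were used.

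\smallskip

(iv) \textit{Passing to a finite interval.} Use the Poisson kernel of the upper half-plane, and $L^1(J_1)$ in place of $L^1$. Let $z = E + i\eps$ with $E \in J_1$. By the resolvent identity and Cramer's rule,
$$
\big| \langle \delta_0, [(H_\omega - z)^{-1} - (\CalC - z)^{-1}] \delta_0 \rangle \big| \le \frac{C}{\eps^2} \Big( \frac{1}{|Q_+(z)|} + \frac{1}{|Q_-(z)|} \Big),
$$
where $Q_\pm$ are the characteristic polynomials of the restrictions of $\CalC$ to $[1,L]$ and $[-L,-1]$. Their zeros are real, so $|Q_\pm(z)| \ge |Q_\pm(E)|$. For the solution with $\varphi(0) = 0$ and $\varphi(1) = 1$,
$$
Q_+(E) = (E - q_L - \beta_+)\varphi(L) - \varphi(L-1).
$$
Thus $|Q_+(E)| \ge \eps^2\sqrt{u_L}$ outside a set of $\beta_+$ of measure $O(\eps^2)$. The same applies to $Q_-$. By (ii), the difference of resolvents is therefore $O(\eps)$ outside a set of $(\omega,\beta)$ in $\CalG \times [0,1]^2$ of measure $O(\eps^2)$. It never exceeds $2/\eps$. So the error in Step~1 of the proof of Theorem~\ref{main} is $O(\eps)$.

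\smallskip

(v) \textit{Localizing in energy.} After linearizing, discard also the terms with $E_j(t) \notin J_2$. They stay a fixed distance from $J_1$, so they contribute $O(\eps)$ to the norm in $L^1(J_1)$. Step~3 goes through with Plancherel's theorem in place of Parseval's identity.

\smallskip

It follows that $k_t$ is absolutely continuous in the interior of $J_1$ for almost every $t \in U_N$. Finally, since $|q_n| < \lambda$, the measure $k_t(J)$ is at least the free density of states measure of the interval obtained by shortening $J$ by $\lambda$ at each end. This is positive for small $\lambda$.
\end{proof}

\section{Minimal and Strictly Ergodic Examples}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the variational principle, $\Omega$ carries an ergodic measure of positive entropy. Almost every $t$ is injective, so Theorem~\ref{main} provides an injective $t$ for which $k_t$ is absolutely continuous. The map $\omega \mapsto (f_t(T^n\omega))_{n \in \Z}$ is then a conjugacy onto a subshift over a finite subset of $\D$. This subshift is minimal and infinite, hence aperiodic. Since $k_t(\Sigma) = 1$, the set $\Sigma$ has positive Lebesgue measure. This proves (a).

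For (b), Kotani theory shows that the Lyapunov exponent of aperiodic, finitely valued ergodic Verblunsky coefficients is positive for Lebesgue almost every $z$; see \cite[Theorem~10.11.4]{S2}. By \cite[Theorem~2]{DL2}, a $z$ at which the Szeg\H{o} cocycle is uniform and has positive exponent lies outside $\Sigma$. So the cocycle is non-uniform for almost every $z \in \Sigma$.
\end{proof}

Strictly ergodic subshifts of positive entropy were constructed by Hahn and Katznelson \cite{HK}, and Grillenberger \cite{G} realized every prescribed positive value of the entropy. Theorems~\ref{main} and~\ref{schr} apply to all of them. In particular, the weak version of Simon's conjecture fails for strictly ergodic subshifts of arbitrarily small positive entropy, for CMV matrices as well as for Schr\"odinger operators.

\end{document}
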